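\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Hyp}{\mathrm{Hyp}^k}
\newcommand{\Diff}{\mathrm{Diff}^{1+\alpha}(M)}
\newcommand{\td}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Partial entropy via couplings]
{Upper semi-continuity of partial entropy via couplings}
\author{Claude}
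\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao, Tao, Tong, and Yang proved that, for $C^{1+\alpha}$ diffeomorphisms, the entropy along the $k$ fastest unstable directions is upper semi-continuous when the sum of the top $k$ Lyapunov exponents converges. They also bounded the defect when the sum does not converge. We give a short proof of their theorem in its general form, for varying maps and non-ergodic measures. The proof follows pairs of points on a common unstable leaf, and it needs no uniform control of unstable manifolds. The resulting constant is linear, instead of quartic, in the inverse of the exponent gap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Entropy and Lyapunov exponents give two measurements of chaos in a smooth dynamical system. One counts the information produced along typical orbits, and the other records how fast nearby orbits separate. For a fixed invariant measure they are linked by Ruelle's inequality \cite{Rue78}, Pesin's formula \cite{Pes}, and the theory of Ledrappier and Young \cite{LY1,LY2}. When the measure varies, both can jump, and one would like to know how a jump of one constrains the other.

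For $C^\infty$ surface diffeomorphisms and ergodic measures of positive entropy, Buzzi, Crovisier, and Sarig \cite{BCS} showed that convergence of the entropy forces convergence of the exponents; see \cite{BLT} for higher dimensions. Liao, Tao, Tong, and Yang \cite{LTTY} found an implication in the reverse direction, valid in every dimension:
\[
\textit{Convergence of }\lambda_1+\dots+\lambda_k
\quad\Longrightarrow\quad
\textit{Upper semi-continuity of }h^k .
\]
Here $h^k$ is the partial entropy of \cite{LY2}, that is, the entropy carried by the $k$ fastest unstable directions. The aim of this paper is a short proof of their theorem. Its simplest case reads as follows.

\begin{theorem}[\cite{LTTY}]\label{thm:first}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold. Let $\mu_n\to\mu$ be ergodic measures, with $\lambda_k(\mu)>\max\{\lambda_{k+1}(\mu),0\}$. If $\sum_{i\ls k}\lambda_i(\mu_n)\to\sum_{i\ls k}\lambda_i(\mu)$, then
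\[
\limsup_{n\to\infty}h^k_{\mu_n}(f)\ls h^k_\mu(f).
\]
\end{theorem}

The metric entropy is upper semi-continuous for $C^\infty$ maps, by Newhouse \cite{New}, but not in finite regularity, by Misiurewicz \cite{Mis}. The entropy along a uniformly expanding foliation is upper semi-continuous, by Yang \cite{Yang} and by Hu, Hua, and Wu \cite{HHW}. The obstacle in Theorem~\ref{thm:first} is that the unstable manifolds of the measures $\mu_n$ have no uniform size.

\subsection{Main results}

Throughout, $M$ is a compact Riemannian manifold without boundary, $d=\dim M$, $1\ls k\ls d$, and $0<\alpha\ls1$. For $f\in\Diff$ put $\|f\|_{C^1}=\max\{\|Df\|,\|Df^{-1}\|\}$. Let $\|f\|_{C^{1+\alpha}}$ be the maximum of this number and the $\alpha$-H\"older constants of $Df^{\pm1}$.

Let $\lambda_1(x)\gs\dots\gs\lambda_d(x)$ be the Lyapunov exponents of $f$. Put $\lambda_{d+1}=-\infty$ and $t^+=\max\{t,0\}$. Let $\Gamma$ be the invariant set of Oseledets regular points at which $\lambda_k>\lambda_{k+1}^+$. For $x\in\Gamma$, the top $k$ exponents determine an Oseledets $k$-plane $E(x)$ and the fast unstable manifold
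\begin{equation}\label{eq:W}
W^k(x)=\Big\{y:\ \limsup_{j\to\infty}\tfrac1j\log\dist(f^{-j}x,f^{-j}y)\ls-\lambda_k(x)\Big\}.
\end{equation}
The \emph{partial entropy} of an ergodic measure $\nu$ carried by $\Gamma$ is $h^k_\nu(f)=H_\nu(f^{-1}\xi\mid\xi)$, where $\xi$ is any increasing generating partition subordinate to $W^k$ (see Section~\ref{sec:subordinate}). For an invariant probability $\nu$ with ergodic components $\nu_x$, put
\begin{gather*}
\tilde h^k_\nu(f)=\int_\Gamma h^k_{\nu_x}(f)\td\nu(x),\qquad
\Lambda_k(\nu,f)=\int(\lambda_1+\dots+\lambda_k)\td\nu,\\
\Hyp(\nu)=\essinf_{x\sim\nu}\big(\lambda_k(x)-\lambda_{k+1}^+(x)\big).
\end{gather*}
When $\nu(\Gamma)=1$ we write $h^k_\nu$ for $\tilde h^k_\nu$. The three theorems below share the following hypothesis.

\begin{itemize}
\item[(H)] The maps $f_n\in\Diff$ converge in $C^1$ to $f\in\Diff$, and $\sup_n\|f_n\|_{C^{1+\alpha}}<\infty$. The $f_n$-invariant probabilities $\mu_n$ converge to $\mu$ in the weak$^*$ topology, and $\Hyp(\mu)>0$.
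\end{itemize}

\subsubsection{Along sequences of ergodic measures}

\begin{theorem}[\cite{LTTY}]\label{thm:erg}
Assume \textup{(H)}. If the $\mu_n$ are ergodic and $\Lambda_k(\mu_n,f_n)\to\Lambda_k(\mu,f)$, then $h^k_{\mu_n}(f_n)$ is defined for large $n$, and $\limsup_n h^k_{\mu_n}(f_n)\ls h^k_\mu(f)$.
\end{theorem}

\subsubsection{Along sequences of invariant measures}

\begin{theorem}[\cite{LTTY}]\label{thm:inv}
Assume \textup{(H)}. If $\Lambda_k(\mu_n,f_n)\to\Lambda_k(\mu,f)$, then
$\limsup_n\tilde h^k_{\mu_n}(f_n)\ls h^k_\mu(f)$.
\end{theorem}

\subsubsection{Quantitative estimates}

All of the above follow from one inequality, which we prove directly.

\begin{theorem}\label{thm:main}
Assume \textup{(H)}, and put
\[
\chi=\Hyp(\mu),\qquad L=\log\|f\|_{C^1},\qquad
\Delta=\limsup_{n\to\infty}\big(\Lambda_k(\mu,f)-\Lambda_k(\mu_n,f_n)\big).
\]
Then
\[
\limsup_{n\to\infty}\tilde h^k_{\mu_n}(f_n)\ls h^k_\mu(f)+d\Big(\frac{8L}{\chi}+\frac2\alpha\Big)\Delta .
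\]
\end{theorem}

This is the main theorem of \cite[Section 1.1.3]{LTTY}, where the coefficient of $\Delta$ is $10^9d(L+1)^4/(\alpha\chi^4)$. Since $\chi\ls L$, our coefficient is at most $10dL/(\alpha\chi)$, which is smaller. Since $\Delta\gs0$ by \eqref{eq:usc} below, Theorem~\ref{thm:main} contains their statement. We do not repeat the applications given in \cite{LTTY}.

\begin{remark}[Comparison with earlier approaches]
The proof in \cite{LTTY} is the only earlier one that we know. It builds weighted Pesin blocks of uniformly large measure, constructs charts and local unstable manifolds on them, shows that these manifolds converge, and compares partitions of the resulting laminations. Non-ergodic measures are then reached through joinings of ergodic decompositions. None of these steps is needed here.

We do keep three ideas from \cite{LTTY}. Pliss points are abundant when little of the exponent sum is lost, an idea which goes back to \cite{SPR}. The entropy of a high iterate is split into a main term and an error term. The error term is controlled by a mean return time. In addition, the partition in Lemma~\ref{lem:mane} is Ma\~n\'e's \cite{Mane}, and Lemma~\ref{lem:eta} is a variant of the computations in \cite[Section 3]{LY1}.

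For the total entropy, Luo and Yang \cite{LuoYang} have since bounded the defect by $1/\alpha$ times the loss in the sum of the positive exponents, with no gap assumption. Tang and Li \cite{TangLi} obtained the coefficient $1/(r-1)$ for $C^r$ maps. Those constants are better than ours. However, those results compare with $h_\mu(f)$, which can exceed $h^k_\mu(f)$ when $\lambda_{k+1}>0$, so they do not give the theorems above. As in those papers, we measure the loss by comparing the volume growth of one iterate with its asymptotic rate.
\end{remark}

\medskip
\noindent\textbf{Strategy of proof.}
A \emph{coupling} of $\nu$ is a probability on $M\times M$ with both marginals equal to $\nu$. We take limits of couplings instead of limits of unstable manifolds, so that compactness is automatic. We work with a high iterate of $f_n$ and a finite partition $\cP$ that does not depend on $n$.
\begin{itemize}
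\item[(1)] \emph{Secant cones.} We refine $\cP$, at an entropy cost controlled by $\Delta$. Two points on one leaf with the same refined past are then joined by a vector almost tangent to $E$. Hence they approach each other in the past at an explicit rate.
\item[(2)] \emph{Main term and error term.} Drawing two such points independently gives a coupling of $\mu_n$. The partial entropy is at most the entropy of the future $\cP$-itinerary of the first point given the second point, plus the cost of the refinement.
\item[(3)] \emph{Passage to the limit.} Conditional entropy is upper semi-continuous, and the contraction estimate is a closed condition. So a limit coupling mostly joins points on a common leaf of $f$. On such pairs the main term is at most the partial entropy of $\mu$.
\end{itemize}

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:cones} contains the geometry, which is step (1). Section~\ref{sec:usc} contains the entropy estimates and the proofs of the theorems.

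\section{Secant cones and the loss function}\label{sec:cones}

Until Section~\ref{sec:limit} we fix one map $g\in\Diff$ and one $g$-invariant probability $\nu$. The symbols $\lambda_i$, $\Gamma$, $E$ and $W^k$ refer to $g$. Fix numbers $G\gs\|g\|_{C^1}$ and $\kappa\gs5$, and put
\[
\theta=\frac1{8G^2},\qquad R=Ge^{\kappa/(2\alpha)}.
\]
By Taylor's formula there are $K,\delta>0$ such that $G\delta$ is less than the injectivity radius, $K\delta^\alpha\ls\theta$, and
\begin{equation}\label{eq:taylor}
\big|\exp_{gx}^{-1}(g(\exp_xv))-D_xg\,v\big|\ls K|v|^{1+\alpha}
\qquad\text{for }v\in T_xM,\ |v|\ls\delta .
\end{equation}
They depend only on $M$, $\alpha$, $G$ and a bound for $\|g\|_{C^{1+\alpha}}$. Fix a finite Borel partition $\cP$ whose atoms have diameter at most $\delta$.

\subsection{The loss function}

Let $s_1(x)\gs\dots\gs s_d(x)$ be the singular values of $D_xg$, and let $s_{d+1}=0$. The function
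\[
\phi_g=\log(s_1\cdots s_k)+\big(\kappa-\log s_k+\log\max\{s_{k+1},1\}\big)^+
\]
is continuous in $x$, and it depends continuously on $g$ in the $C^1$ topology. For $x\in\Gamma$ let $J(x)$ and $m(x)$ be the Jacobian and the smallest singular value of $D_xg|_{E(x)}$. Thus $1/G\ls m\ls G$. Let $a(x)$ be the least number $a\gs1$ such that
\[
\dist\big(D_xg\,v,E(gx)\big)\ls a\dist\big(v,E(x)\big)\qquad\text{for all }v\in T_xM .
\]
Define the \emph{loss function} by $b=\phi_g-\log J$ on $\Gamma$ and $b=0$ elsewhere, and put
\begin{equation}\label{eq:p}
p=\frac4\kappa\Big(\int\phi_g\td\nu-\Lambda_k(\nu,g)\Big).
\end{equation}

\begin{lemma}\label{lem:loss}
We have $b\gs0$ and $\int b\td\nu\ls p\kappa/4$. On $\Gamma$,
\[
m\gs s_ke^{-b}\qquad\text{and}\qquad m/a\gs e^{\kappa-2b}.
\]
\end{lemma}

\begin{proof}
Let $x\in\Gamma$ and $\ell=\log(s_1\cdots s_k/J)\ls b$. The $i$-th singular value of $D_xg|_{E(x)}$ is at most $s_i$. Hence $\ell\gs0$ and $J\ls s_1\cdots s_{k-1}m$, that is, $m\gs s_ke^{-\ell}$.

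For a unit vector $v\perp E(x)$, the Jacobian of $D_xg$ on $E(x)\oplus\mathbb Rv$ equals $J\dist(D_xg\,v,E(gx))$, and it is at most $s_1\cdots s_{k+1}$. Hence $a\ls\max\{s_{k+1},1\}e^\ell$, and
\[
\log(m/a)\gs\log s_k-\log\max\{s_{k+1},1\}-2\ell\gs\kappa-2b .
\]

Finally, $\log J$ and $\lambda_1+\dots+\lambda_k$ have the same integral over $\Gamma$. Over the invariant set $M\setminus\Gamma$, subadditivity shows that the integral of $\phi_g\gs\log\|\wedge^kDg\|$ is at least that of $\lambda_1+\dots+\lambda_k$. Therefore $\int b\td\nu\ls\int\phi_g\td\nu-\Lambda_k(\nu,g)$.
\end{proof}

\subsection{Pliss points and Ma\~n\'e's partition}

For $x\in\Gamma$ put
\[
u(x)=\sup_{j\gs0}\ \sum_{i=0}^{j-1}\Big(2b(g^ix)-\frac\kappa2\Big)\in[0,\infty].
\]
Then $u(gx)\ls u(x)+\kappa/2-2b(x)$. By Lemma~\ref{lem:loss} and $e^{\kappa/2}\gs8$, this gives
\begin{equation}\label{eq:u}
u(gx)\ls u(x)+\frac\kappa2
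\qquad\text{and}\qquad
a(x)\,e^{u(gx)}\ls\frac{m(x)}8\,e^{u(x)} .
\end{equation}
Let $Y\subset\Gamma$ be the invariant set of points whose orbit visits $\{u=0\}$ infinitely often in both time directions. Define the forward and backward Pliss sets
\[
Z=\{x\in Y:u(x)=0\},\qquad
Z^-=\Big\{x\in\Gamma:\sum_{i=1}^jb(g^{-i}x)\ls\frac{j\kappa}4\ \text{ for all }j\gs1\Big\}.
\]
The maximal ergodic inequality says that some Birkhoff average of $b$ exceeds $\kappa/4$ only on a set of measure at most $\frac4\kappa\int b\td\nu$. Applying it to $g$ and $g^{-1}$, and using Poincar\'e recurrence, we get
\begin{equation}\label{eq:pliss}
\nu(\Gamma\setminus Z)\ls p,\qquad\nu(\Gamma\setminus Z^-)\ls p .
\end{equation}
For $x\in Z$ let $\tau(x)+1$ be the first return time to $Z$, and put $\tau=0$ outside $Z$. By Kac's formula, $\int\tau\td\nu=\nu(Y\setminus Z)$.

\begin{lemma}\label{lem:mane}
There is a countable Borel partition $\cA$ refining $\cP$ such that $\diam\cA(x)\ls\delta R^{-\tau(x)}$ for all $x$, and
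\[
H_\nu(\cA\mid\cP)\ls C_0+\nu(Y\setminus Z)\,d\log R,
\]
where $C_0$ depends only on $M$. In particular $H_\nu(\cA)<\infty$.
\end{lemma}

\begin{proof}
There is a constant $C_M$ such that each set $P\cap\{\tau=j\}$, with $P\in\cP$, can be cut into at most $C_MR^{dj}$ Borel sets of diameter at most $\delta R^{-j}$. Let $\cA$ consist of all these sets. Comparison with the probability vector $(2^{-j-1})_{j\gs0}$ shows that the partition into level sets of $\tau$ has entropy at most $\log2\int(\tau+1)\td\nu\ls\log4$. So $H_\nu(\cA\mid\cP)\ls\log(4C_M)+d\log R\int\tau\td\nu$.
\end{proof}

\subsection{Expansion of secants}

\begin{proposition}\label{prop:secant}
Let $x\in Y$ and $y\in W^k(x)$. If $g^ty\in\cA(g^tx)$ for all $t\ls0$, then
\[
\dist(g^{t+1}x,g^{t+1}y)\gs\tfrac12\,m(g^tx)\dist(g^tx,g^ty)\qquad\text{for all }t\ls0 .
\]
\end{proposition}

\begin{proof}
Write $x_t=g^tx$, and let $m_t,a_t,u_t$ be the values of $m,a,u$ at $x_t$. For $t\ls1$ put
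\[
v_t=\exp_{x_t}^{-1}(g^ty),\qquad w_t=\dist(v_t,E(x_t)),\qquad \sigma_t=\theta^{-1}e^{u_t}w_t .
\]
We say that $v_t$ is \emph{in the cone} if $\sigma_t\ls|v_t|$.

\smallskip
\emph{Step 1: the secants are short.} Given $t\ls0$, let $i\gs0$ be the least integer with $x_{t-i}\in Z$. Then $i\ls\tau(x_{t-i})$, so $|v_t|\ls G^i\delta R^{-i}=\delta e^{-i\kappa/(2\alpha)}$. Also $u_t\ls i\kappa/2$ by \eqref{eq:u}. Hence
\begin{equation}\label{eq:short}
K|v_t|^\alpha\ls\theta e^{-u_t}\ls\theta .
\end{equation}

\emph{Step 2: the cone is invariant.} Let $t\ls0$. By \eqref{eq:taylor}, \eqref{eq:short} and $a_t\gs1$,
\[
w_{t+1}\ls a_tw_t+K|v_t|^{1+\alpha}\ls a_t\theta e^{-u_t}(\sigma_t+|v_t|).
\]
By \eqref{eq:u} it follows that
\begin{equation}\label{eq:sigma}
\sigma_{t+1}\ls\frac{m_t}4\max\{\sigma_t,|v_t|\}.
\end{equation}
Suppose that $v_t$ is in the cone. Then $w_t\ls\theta|v_t|$. Split $v_t$ along $E(x_t)$ and its orthogonal complement, and note that $3G\theta\ls m_t/2$. We get
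\begin{equation}\label{eq:grow}
|v_{t+1}|\gs m_t(|v_t|-w_t)-Gw_t-\theta|v_t|\gs(m_t-3G\theta)|v_t|\gs\frac{m_t}2|v_t| .
\end{equation}
By \eqref{eq:sigma} and \eqref{eq:grow}, $v_{t+1}$ is in the cone.

\smallskip
\emph{Step 3: every $v_t$ is in the cone.} Suppose that $\sigma_t>|v_t|$ for some $t\ls0$. By Step 2, the same holds at all earlier times. Take $j\gs1$ with $x_{t-j}\in Z$, so that $\sigma_{t-j}\ls|v_{t-j}|/\theta$. Iterating \eqref{eq:sigma} gives
\[
\sigma_t\ls4^{-j}\,m_{t-1}\cdots m_{t-j}\,\frac{|v_{t-j}|}\theta
\ls\frac{4^{-j}}\theta\cdot\frac{|v_{t-j}|}{\|D_{x_t}g^{-j}|_{E(x_t)}\|}.
\]
As $j\to\infty$, the last denominator is $e^{-j\lambda_k(x)+o(j)}$ by Oseledets regularity, and $|v_{t-j}|\ls e^{-j\lambda_k(x)+o(j)}$ by \eqref{eq:W}. Since $j$ can be taken arbitrarily large, $\sigma_t=0$. This is a contradiction, so \eqref{eq:grow} holds for all $t\ls0$.
\end{proof}

Let $F_g$ be the closed set of pairs $(x,y)\in M\times M$ such that
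\begin{equation}\label{eq:F}
\dist(g^{-j}x,g^{-j}y)\ls\delta\prod_{i=1}^j\frac{2e^{\kappa/4}}{s_k(g^{-i}x)}
\qquad\text{for all }j\gs0 .
\end{equation}
It contains the diagonal, and its definition involves no Oseledets data.

\begin{corollary}\label{cor:secant}
Let $x\in Y$ and $y\in W^k(x)$.
\begin{itemize}
\item[(a)] If $x\in Z^-$ and $g^ty\in\cA(g^tx)$ for all $t\ls0$, then $(x,y)\in F_g$.
\item[(b)] If $g^ty\in\cA(g^tx)$ for all $t\in\mathbb Z$, then $y=x$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:secant}, the bound $m\gs s_ke^{-b}$, and the definition of $Z^-$.

For (b), move along the orbit so that $x\in Z$. Proposition~\ref{prop:secant} applies to every iterate of the pair $(x,y)$. Since $m\gs e^{\kappa-2b}$ and $u(x)=0$, for all $j\gs1$ we have
\[
\delta\gs\dist(g^jx,g^jy)\gs2^{-j}e^{j\kappa/2}\dist(x,y)\gs4^j\dist(x,y).\qedhere
\]
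\end{proof}

\section{Upper semi-continuity of partial entropy}\label{sec:usc}

\subsection{Subordinate partitions and partial entropy}\label{sec:subordinate}

We use Rokhlin's calculus of measurable partitions \cite{Rok}, always modulo null sets, and we abbreviate $H_\nu$ to $H$. Recall that if $\zeta_j$ increases to $\zeta$ and $H(\beta\mid\zeta_1)<\infty$, then $H(\beta\mid\zeta_j)$ decreases to $H(\beta\mid\zeta)$. Write $\cQ_i^j=\bigvee_{t=i}^jg^{-t}\cQ$. A partition $\xi$ is \emph{increasing} if $g^{-1}\xi$ refines $\xi$, and then $H(g^{-T}\xi\mid\xi)=TH(g^{-1}\xi\mid\xi)$. It is \emph{generating} if $\bigvee_{j\gs0}g^{-j}\xi$ is the partition into points. It is \emph{subordinate} to $W^k$ if almost every atom $\xi(x)$ lies in $W^k(x)$ and contains a neighborhood of $x$ in that leaf.

Besides Oseledets' theorem, we need three classical facts from smooth ergodic theory. Each concerns a single map and a single measure.

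\begin{itemize}
\item[(F1)] (Unstable manifold theorem \cite[Sections 5--6]{Rue79}.) For $\nu$-almost every $x\in\Gamma$, every $y$ with
\[
\limsup_{j\to\infty}\tfrac1j\log\dist(g^{-j}x,g^{-j}y)<-\lambda_{k+1}^+(x)
\]
belongs to $W^k(x)$.

\item[(F2)] (Subordinate partitions \cite[Section 3]{LS}, \cite[Section 9]{LY2}.) Let $X\subset\Gamma$ be an invariant Borel set. There is an increasing generating measurable partition $\xi$, subordinate to $W^k$ on $X$ and equal to the partition into points outside $X$. It satisfies $\bigcup_{j\gs0}(g^j\xi)(x)=W^k(x)$ for almost every $x\in X$, and
\[
H(g^{-1}\xi\mid\xi)=\int_Xh^k_{\nu_x}(g)\td\nu(x).
\]

\item[(F3)] (\cite{LY2} and Ruelle's inequality \cite{Rue78}.) For almost every $x$ we have $h_{\nu_x}(g)\ls d\log G$, and $h^k_{\nu_x}(g)\ls h_{\nu_x}(g)$ if $x\in\Gamma$.
\end{itemize}

The partitions in (F2) are those used to define partial entropy. For non-ergodic $\nu$, the construction is repeated on countably many disjoint invariant sets, as in \cite{LS}. The integral formula is the definition of $h^k$, integrated over the ergodic decomposition; $\xi$ refines this decomposition because backward Birkhoff averages of continuous functions are constant on leaves. A partition that serves for $g$ also serves for $g^N$, so
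\begin{equation}\label{eq:power}
\tilde h^k_\nu(g^N)=N\tilde h^k_\nu(g).
\end{equation}

The next lemma is purely measure-theoretic.

\begin{lemma}\label{lem:eta}
Let $\xi$ be increasing, with $h=H(g^{-1}\xi\mid\xi)<\infty$. Let $H(\cA)<\infty$, and suppose that $\xi\vee\cA_{-\infty}^\infty$ is the partition into points. Then for some $j\gs0$ the partition $\eta=g^j\xi\vee\cA_{-\infty}^0$ satisfies
\[
h\ls\frac1TH(\cP_1^T\mid\eta)+H(\cA\mid\cP)+1\qquad\text{for all }T\gs1 .
\]
\end{lemma}

\begin{proof}
For every $j$, the partition $\eta$ is increasing, and by invariance
\[
H(g^{-1}\eta\mid\eta\vee g^{-1}\cA)=H(g^{-1}\xi\mid\xi\vee\cA_{-\infty}^{j+1}).
\]
The right side tends to $0$ as $j\to\infty$. Fix $j$ so that it is at most $1$. Then
\begin{equation}\label{eq:onestep}
H(g^{-1}\eta\mid\eta\vee g^{-1}\cP)\ls H(\cA\mid\cP)+1 .
\end{equation}
Put $\zeta=g^j\xi$. By the chain rule and invariance,
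\[
Th=H(g^{-T}\zeta\mid\zeta)\ls H(g^{-T}\zeta\vee\cA_1^T\mid\zeta)
=\sum_{t=0}^{T-1}H\big(g^{-1}\zeta\vee g^{-1}\cA\bigm|\zeta\vee\cA_{1-t}^0\big).
\]
The summands are finite and decrease to $H(g^{-1}\eta\mid\eta)$ as $t\to\infty$. Therefore $h\ls H(g^{-1}\eta\mid\eta)$. Using the chain rule again, for every $T$ we obtain
\begin{align*}
Th\ls H(g^{-T}\eta\mid\eta)
&\ls H(\cP_1^T\mid\eta)+\sum_{t=0}^{T-1}H\big(g^{-t-1}\eta\bigm|g^{-t}\eta\vee\cP_1^T\big)\\
&\ls H(\cP_1^T\mid\eta)+T\,H(g^{-1}\eta\mid\eta\vee g^{-1}\cP).
\end{align*}
Now apply \eqref{eq:onestep}.
\end{proof}

\subsection{The main term and the error term}

Let $\pi$ be a coupling of $\nu$, and let $\pi_y$ be the conditional law of the first coordinate $x$ given the second coordinate $y$. For a finite partition $\cQ$ of $M$, put
\[
H_\pi(\cQ\mid y)=\int H_{\pi_y}(\cQ)\td\nu(y).
\]
This is the entropy of $\cQ(x)$ given $y$. We write $\nu^\zeta_y$ for the conditional measures of $\nu$ on the atoms of a measurable partition $\zeta$.

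\begin{proposition}\label{prop:coupling}
There is a coupling $\pi$ of $\nu$ such that $\pi(F_g)\gs1-p$ and
\[
\tilde h^k_\nu(g)\ls\frac1TH_\pi(\cP_1^T\mid y)+p\,d\log R+C_0+1
\qquad\text{for all }T\gs1 .
\]
\end{proposition}

We call the first term on the right the \emph{main term}, and the rest the \emph{error term}.

\begin{proof}
Take $\xi$ from (F2) with $X=Y$, and $\cA$ from Lemma~\ref{lem:mane}. By Corollary~\ref{cor:secant}(b), $\xi\vee\cA_{-\infty}^\infty$ is the partition into points. Let $\eta$ be given by Lemma~\ref{lem:eta}. By (F3) and the two lemmas,
\begin{align*}
\tilde h^k_\nu(g)&\ls H(g^{-1}\xi\mid\xi)+\nu(\Gamma\setminus Y)\,d\log G\\
&\ls\frac1TH(\cP_1^T\mid\eta)+C_0+1+\nu(Y\setminus Z)\,d\log R+\nu(\Gamma\setminus Y)\,d\log G .
\end{align*}
By \eqref{eq:pliss} and $G\ls R$, the last two terms add up to at most $p\,d\log R$.

Let $\pi=\int\nu^\eta_z\otimes\nu^\eta_z\td\nu(z)$ be the relatively independent coupling over $\eta$. Then $\pi_y=\nu^\eta_y$, so $H_\pi(\cP_1^T\mid y)=H(\cP_1^T\mid\eta)$. Moreover $y\in\eta(x)$ for $\pi$-almost every $(x,y)$. For such a pair, $y=x$ if $x\notin Y$, and Corollary~\ref{cor:secant}(a) applies if $x\in Y\cap Z^-$. In both cases $(x,y)\in F_g$. Hence $\pi(F_g)\gs1-\nu(\Gamma\setminus Z^-)\gs1-p$.
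\end{proof}

\subsection{Estimate of the main term}

The following upper bound holds for an arbitrary coupling. This is why we never need to identify a limit of unstable manifolds.

\begin{proposition}\label{prop:upper}
Suppose that $\nu(\Gamma)=1$. Then every coupling $\pi$ of $\nu$ satisfies
\[
\limsup_{T\to\infty}\frac1TH_\pi(\cP_1^T\mid y)\ls h^k_\nu(g)+\pi\{(x,y):y\notin W^k(x)\}\,d\log G .
\]
\end{proposition}

\begin{proof}
Take $\xi$ from (F2) with $X=\Gamma$. Fix $j\gs0$, and put $\zeta=g^j\xi$ and $B_j=\{(x,y):y\notin\zeta(x)\}$. Since $\zeta$ is increasing and generating,
\[
H(\cP_1^T\mid\zeta)\ls H(g^{-T}\zeta\mid\zeta)+\sum_{i=0}^{T-1}H(\cP\mid g^{-i}\zeta)=Th^k_\nu(g)+o(T).
\]
Let $q_y=\frac12(\nu^\zeta_y+\nu)$. Off $B_j$ we have $q_y\gs\frac12\nu^\zeta_x$, and on $B_j$ we have $q_y\gs\frac12\nu$. Gibbs' inequality, $-\sum r_i\log r_i\ls-\sum r_i\log q_i$ for probability vectors, gives
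\begin{align*}
H_\pi(\cP_1^T\mid y)&\ls\int-\log q_y\big(\cP_1^T(x)\big)\td\pi(x,y)\\
&\ls\log2+H(\cP_1^T\mid\zeta)+\int_{B_j}-\log\nu\big(\cP_1^T(x)\big)\td\pi(x,y).
\end{align*}
By the Shannon--McMillan--Breiman theorem, $-\frac1T\log\nu(\cP_1^T(x))$ converges in $L^1(\nu)$ to $h_{\nu_x}(g,\cP)$, which is at most $d\log G$ by (F3). So the upper limit in the statement is at most $h^k_\nu(g)+\pi(B_j)\,d\log G$. Finally, by (F2), $\pi(B_j)$ decreases to $\pi\{y\notin W^k(x)\}$ as $j\to\infty$.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

From now on $\lambda_i$ again denotes the exponents of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N$ with $N\chi\gs5$, and put
\[
g_n=f_n^N,\qquad g=f^N,\qquad\kappa=N\chi,\qquad G=2e^{NL}.
\]
After discarding finitely many $n$, we have $\|g_n\|_{C^1}\ls G$. The norms $\|g_n\|_{C^{1+\alpha}}$ are bounded, so the same $K$ and $\delta$ serve for $g$ and for all $g_n$. Choose $\cP$ so that the boundaries of its atoms are $\mu$-null.

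Proposition~\ref{prop:coupling}, applied to $(g_n,\mu_n)$, gives couplings $\pi_n$ of $\mu_n$. Let $p_n$ be the corresponding numbers \eqref{eq:p}. Pass to a subsequence along which $\tilde h^k_{\mu_n}(f_n)$ tends to its upper limit $\bar h$ and $\pi_n$ tends to a probability $\pi$. Then $\pi$ is a coupling of $\mu$.

\smallskip
\emph{Step 1: the error term.} Since $\phi_{g_n}\to\phi_g$ uniformly,
\[
\limsup_{n\to\infty}p_n\ls\bar p_N:=\frac4\chi\Big(\frac1N\int\phi_g\td\mu-\Lambda_k(\mu,f)+\Delta\Big).
\]
By Oseledets' theorem, $\frac1N\log s_i(D_xf^N)\to\lambda_i(x)$ boundedly and $\mu$-almost everywhere as $N\to\infty$. Therefore $\frac1N\phi_g$ tends to $\lambda_1+\dots+\lambda_k+(\chi-\lambda_k+\lambda_{k+1}^+)^+$. The last summand vanishes almost everywhere, so
\begin{equation}\label{eq:pN}
\lim_{N\to\infty}\bar p_N=4\Delta/\chi .
\end{equation}

\emph{Step 2: the main term.} Fix $T$, and write $\cQ_n=\bigvee_{t=1}^Tg_n^{-t}\cP$ and $\cQ=\bigvee_{t=1}^Tg^{-t}\cP$. Let $\cB$ be a finite partition with $\mu$-null boundaries. The law of $(g_nx,\dots,g_n^Tx,y)$ under $\pi_n$ converges to the law of $(gx,\dots,g^Tx,y)$ under $\pi$. Every marginal of the latter is $\mu$, so products of atoms of $\cP$ and $\cB$ have null boundaries. Hence
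\[
H_{\pi_n}(\cQ_n\mid y)\ls H_{\pi_n}\big(\cQ_n(x)\bigm|\cB(y)\big)\xrightarrow{n\to\infty}H_\pi\big(\cQ(x)\bigm|\cB(y)\big).
\]
Letting $\cB$ increase to the partition into points, we get $\limsup_nH_{\pi_n}(\cQ_n\mid y)\ls H_\pi(\cQ\mid y)$. By Proposition~\ref{prop:coupling} and \eqref{eq:power},
\begin{equation}\label{eq:limit}
N\bar h\ls\frac1TH_\pi\Big(\bigvee_{t=1}^Tg^{-t}\cP\Bigm|y\Big)+\bar p_N\,d\log R+C_0+1
\qquad\text{for all }T\gs1 .
\end{equation}

\emph{Step 3: $\pi$ mostly joins points on a common leaf.} For each $j$, the two sides of \eqref{eq:F} for $g_n$ converge uniformly to those for $g$. So for every $i\gs1$, the closed set of pairs that satisfy \eqref{eq:F} for $g$ and $j\ls i$, up to an additive error $1/i$, contains $F_{g_n}$ for large $n$. Its $\pi$-measure is therefore at least $1-\bar p_N$. These sets decrease to $F_g$, so $\pi(F_g)\gs1-\bar p_N$.

Let $S(x)$ be the limit of the backward Birkhoff averages of $\log s_k(D_xg)$ under $g$. It is the conditional expectation of this function on the $g$-invariant sets, and $\lambda_k$ is invariant. By Markov's inequality,
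\[
\varepsilon_N:=\mu\Big\{S\ls N\lambda_k-\frac\kappa4\Big\}
\ls\frac4\chi\int\Big|\frac1N\log s_k(D_xf^N)-\lambda_k(x)\Big|\td\mu(x)\xrightarrow{N\to\infty}0 .
\]
Suppose that $(x,y)\in F_g$, that $x$ is $\mu$-typical, and that $S(x)>N\lambda_k(x)-\kappa/4$. Then
\[
\limsup_{j\to\infty}\frac1j\log\dist(g^{-j}x,g^{-j}y)
\ls\log2+\frac\kappa2-N\lambda_k(x)<-N\lambda_{k+1}^+(x),
\]
because $N(\lambda_k-\lambda_{k+1}^+)\gs\kappa\gs5$. By (F1) for $g$, we have $y\in W^k(x)$. Thus
\begin{equation}\label{eq:leaf}
\pi\{y\notin W^k(x)\}\ls\bar p_N+\varepsilon_N .
\end{equation}

\emph{Step 4: conclusion.} Let $T\to\infty$ in \eqref{eq:limit}. By Proposition~\ref{prop:upper} for $(g,\mu)$, together with \eqref{eq:power} and \eqref{eq:leaf},
\[
N\bar h\ls Nh^k_\mu(f)+(\bar p_N+\varepsilon_N)\,d\log G+\bar p_N\,d\log R+C_0+1 .
\]
Divide by $N$ and let $N\to\infty$. The constant $C_0$ depends only on $M$, while $\frac1N\log G\to L$ and $\frac1N\log R\to L+\frac\chi{2\alpha}$. By \eqref{eq:pN},
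\[
\bar h\ls h^k_\mu(f)+\frac{4\Delta}\chi\,d\Big(2L+\frac\chi{2\alpha}\Big)
=h^k_\mu(f)+d\Big(\frac{8L}\chi+\frac2\alpha\Big)\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:first}, \ref{thm:erg} and~\ref{thm:inv}]
Theorem~\ref{thm:inv} is the case $\Delta=0$ of Theorem~\ref{thm:main}, and Theorem~\ref{thm:first} is a special case of Theorem~\ref{thm:erg}. It remains to check that $h^k_{\mu_n}(f_n)$ is defined for large $n$ in Theorem~\ref{thm:erg}.

Since $\Lambda_i(\mu,f)=\inf_N\frac1N\int\log\|\wedge^iDf^N\|\td\mu$, we have
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\Lambda_i(\mu_n,f_n)\ls\Lambda_i(\mu,f)\qquad\text{for }1\ls i\ls d .
\end{equation}
Use this for $i=k\pm1$ (when in range), together with the convergence of $\Lambda_k$. It gives
\[
\liminf_{n\to\infty}\lambda_k(\mu_n,f_n)\gs\int\lambda_k\td\mu,\qquad
\limsup_{n\to\infty}\lambda_{k+1}^+(\mu_n,f_n)\ls\int\lambda_{k+1}^+\td\mu .
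\]
Hence $\liminf_n\Hyp(\mu_n)\gs\Hyp(\mu)>0$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:inv} the gap need not be uniform: it suffices that $\lambda_k>\lambda_{k+1}^+$ holds $\mu$-almost everywhere. Indeed, run the proof with $\Delta=0$ and an arbitrary $\chi>0$, and put $\beta=\mu\{\lambda_k-\lambda_{k+1}^+<\chi\}$. The limit in \eqref{eq:pN} is then at most $4\beta$, and the right side of \eqref{eq:leaf} increases by $\beta$. So the defect is at most $d(9L+2\chi/\alpha)\beta$, which tends to $0$ with $\chi$.
\end{remark}

\end{document}
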